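\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{block}[equation]{}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\Si}{\Sigma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\dist}{dist}

\title[The Palis--Pugh problem on surfaces]{Directed pseudo-periodic maps and the Palis--Pugh problem on surfaces}
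\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Palis and Pugh asked in 1975 when two Morse--Smale systems can be joined by an arc with few bifurcations. For surface diffeomorphisms, obstructions were found by Matsumoto and by Blanchard. We classify the Morse--Smale diffeomorphisms of every closed surface up to generic arcs along which the chain recurrent set stays finite. The complete invariant is a pseudo-periodic map with directed twisting annuli, taken up to three moves. It has a unique normal form if the Euler characteristic is negative. As a consequence, isotopic orientation preserving Morse--Smale diffeomorphisms in genus at least two are always joined by an arc with countably many bifurcations, provided that two of these are allowed to be degenerate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Problem 33 in the list of J. Palis and C. Pugh \cite{PP} asks whether two Morse--Smale systems can be joined by an arc with finitely or countably many bifurcations. For flows, S. Newhouse and M. Peixoto \cite{NP} showed that they can. For diffeomorphisms, Newhouse, Palis and F. Takens \cite{NPT} studied the generic arcs whose members have finite limit set and no cycles. Along such an arc periodic orbits change only by saddle-node and flip bifurcations. We call these arcs \emph{elementary}.

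S. Matsumoto \cite{Mat} found two isotopic Morse--Smale diffeomorphisms of the torus that no simple arc joins, and P. Blanchard \cite{Bla} obtained obstructions on other surfaces from periodic decompositions. Sufficient conditions came much later. E. Nozdrinova and O. Pochinka \cite{NoP} classified the orientation preserving gradient-like diffeomorphisms of the sphere up to stable arcs; see \cite{MNP} for a survey of further special cases. To our knowledge, no complete invariant for arbitrary Morse--Smale diffeomorphisms has been given on any surface.

Here we give one on all closed surfaces, orientable or not. A \emph{directed form} is a diffeomorphism which is periodic outside finitely many annuli, together with a transverse direction on each annulus and a label, attracting or repelling, on each centre of rotation of order at least three. The annuli may be parallel or null-homotopic. Three simplifying moves (Definition \ref{def:moves}) generate an equivalence relation on directed forms, and every Morse--Smale diffeomorphism $f$ determines a class $[f]$. Our main result is Theorem \ref{thm:main}:

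\begin{thmA}
Two Morse--Smale diffeomorphisms $f,f'$ of a closed surface are joined by an elementary arc if and only if $[f]=[f']$. Every class of directed forms occurs.
\end{thmA}

To compare two classes it is enough to simplify until no move applies (Proposition \ref{prop:normal}):

\begin{thmA}
On a surface of negative Euler characteristic, each class contains exactly one reduced form up to isotopy.
\end{thmA}

The directions and labels can all be changed at a single degenerate bifurcation. This answers the countable version of the problem when genericity is not required (Corollary \ref{cor:countable}):

\begin{thmA}
Two isotopic orientation preserving Morse--Smale diffeomorphisms of a closed oriented surface of genus at least two are joined by a smooth arc whose members are Morse--Smale for all but countably many parameters.
\end{thmA}

Elementary arcs may pass through heteroclinic tangencies, and these may accumulate. The stable arcs of \cite{NPT} form a smaller class. Our invariant is constant along them, but we do not claim that it is complete for that finer relation.

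Sections \ref{sec:arcs} and \ref{sec:forms} introduce elementary arcs and directed forms. In Section \ref{sec:filt} we construct $[f]$ from invariant ribbon graphs attached to the levels of a filtration. The use of filtrations to cut a surface into periodic parts goes back to \cite{Bla,BS}. In Section \ref{sec:models} we go the other way, by composing a pseudo-periodic map with a gradient flow; that pseudo-periodic classes contain Morse--Smale maps is due to da Rocha \cite{dR}. Section \ref{sec:main} contains the main theorem, the two lemmas that complete its proof, and an example.

\section{Elementary arcs}\label{sec:arcs}

\begin{block}\label{bl:conley}
Let $\Si$ be a closed connected surface. All maps are $C^\infty$. We write $R(f)$ for the chain recurrent set of a diffeomorphism $f$. A \emph{trapping region} is a compact subsurface $A$ with $f(A)\subset\Int A$. A \emph{filtration} is a sequence of trapping regions
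\[
\emptyset=A_0\subset A_1\subset\dots\subset A_n=\Si,\qquad A_{i-1}\subset\Int A_i,
\]
and its \emph{blocks} are the surfaces $B_i=A_i\setminus\Int A_{i-1}$. We use the following facts from Conley's theory \cite{Con}.
\begin{enumerate}
\item The set $R(f)$ depends upper semicontinuously on $f$.
\item Every orbit in $R(f)$ stays in one block of any filtration.
\item If $R(f)$ is finite, then all limit sets $\alpha(x)$, $\omega(x)$ are periodic orbits, and some filtration has exactly one periodic orbit in each block.
\item If a continuous function $h$ satisfies $h\circ f<h$ outside a finite invariant set, then this set is $R(f)$.
\end{enumerate}
\end{block}

\begin{notation}
Let $\M$ be the set of diffeomorphisms for which $R(f)$ consists of finitely many hyperbolic periodic orbits. It is open. The Morse--Smale diffeomorphisms are the members of $\M$ with transverse stable and unstable manifolds, and they are dense in $\M$. A \emph{node} is a sink or a source.
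\end{notation}

\begin{remark}\label{rem:lyap}
Let $h$ be a Morse function. Suppose that $f$ permutes its critical points and that $h\circ f\le h-c\dist(\cdot,\Crit h)^2$ for some $c>0$. Then $f\in\M$. Indeed, $R(f)=\Crit h$, and the derivative of a return map strictly decreases the Hessian quadratic form, so it has no eigenvalue of modulus one.
\end{remark}

\begin{definition}
A smooth arc $f_t$ with endpoints in $\M$ is \emph{elementary} if $R(f_t)$ is finite for every $t$, and $f_t\in\M$ except for finitely many $t$. At each exceptional parameter exactly one periodic orbit is non-hyperbolic, and it is a non-degenerate, generically unfolded saddle-node or flip. We write $f\sim f'$ if an elementary arc joins $f$ to $f'$.
\end{definition}

\begin{block}\label{bl:local}
Suppose that the non-hyperbolic orbit has period $k$. On one side of the bifurcation value, the \emph{simple side}, it disappears (saddle-node) or continues as one hyperbolic orbit (flip). On the other side it splits into a saddle orbit and a node orbit. Their respective periods are $(k,k)$, $(k,2k)$ or $(2k,k)$. In the last case both eigenvalues of the saddle are positive.
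\end{block}

\begin{remark}\label{rem:countable}
By \ref{bl:conley}(1) and the persistence of these local bifurcations, being elementary is an open condition. In a generic arc, stable and unstable manifolds are transverse for all but countably many parameters, see \cite{NPT}. So an elementary arc between Morse--Smale diffeomorphisms can be perturbed, with fixed endpoints, to one that is Morse--Smale outside a countable set.
\end{remark}

\section{Directed forms}\label{sec:forms}

Standard forms of pseudo-periodic maps are treated in \cite{MM}. As in the almost-canonical forms of \cite{PS}, we do not ask the system of annuli to be minimal. The \emph{isotropy} of a point $x$ of period $k$ under a periodic map $\phi$ is the order of $D\phi^k(x)$.

\begin{definition}
A \emph{directed form} $\F$ consists of the following data.
\begin{enumerate}
\item A diffeomorphism $\phi$ of $\Si$ and a $\phi$-invariant finite union $\N$ of disjoint closed annuli, the \emph{necks}. The components of $\Si\setminus\Int\N$ are the \emph{pieces}. We require $\phi$ to be periodic on their union.
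\item A $\phi$-invariant choice of an upper and a lower boundary circle of each neck. The neck \emph{points} from the former to the latter.
\item A $\phi$-invariant labelling of the \emph{centres} as attracting or repelling. A centre is a point of a piece with isotropy at least three.
\end{enumerate}
An \emph{isotopy} of directed forms is a smooth family of such data.
\end{definition}

\begin{block}\label{bl:height}
After an isotopy, the necks have coordinates $(x,y)\in S^1\times[0,1]$, with $y=1$ on the upper boundary, in which
\[
\phi(x,y)=(\pm x+u(y),y).
\]
Here the sign and the function $u$ depend on the neck. We call $y$ a \emph{height}. A neck is \emph{untwisted} if $\phi$ can be made periodic on its orbit by an isotopy fixed on the pieces. A power of $\phi$ which is the identity on the pieces acts on each neck as a power of a Dehn twist, and the formula above shows that the neck is untwisted if and only if the exponent is zero.
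\end{block}

\begin{definition}
An annular piece is \emph{coherent} if one adjacent neck points into it and the other points out of it. A disc piece is \emph{coherent} if it has no centre, or an attracting centre and a neck pointing in, or a repelling centre and a neck pointing out.
\end{definition}

\begin{definition}\label{def:moves}
Each of the following \emph{moves} is applied to a whole $\phi$-orbit.
\begin{enumerate}[label=(\alph*)]
\item \emph{Erasing.} Make $\phi$ periodic on an untwisted neck and remove that neck from $\N$.
\item \emph{Merging.} If the necks $N,N'$ adjacent to a coherent annular piece $P$ lie in different orbits, replace them by the single neck $N\cup P\cup N'$, with their common direction.
\item \emph{Capping.} Let $D$ be a coherent disc piece with neck $N$. Isotope $\phi$ on the disc $D\cup N$, relative to its boundary, to a periodic map, and add this disc to the adjacent piece. If the disc now contains a centre, label it attracting if $N$ pointed into $D$ and repelling otherwise.
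\end{enumerate}
Periodic maps of discs and annuli are conjugate to isometries, so the result of a move is well defined up to isotopy. Two forms are \emph{equivalent} if they are related by isotopies, moves and their inverses. A form is \emph{reduced} if no move applies to it.
\end{definition}

Call a form \emph{exceptional} if all its pieces are coherent discs or coherent annuli. This can only happen on the sphere, the torus and the Klein bottle.

\begin{prop}\label{prop:normal}
A class without exceptional forms contains exactly one reduced form up to isotopy.
\end{prop}

\begin{proof}
Every move lowers the number of necks. By the diamond lemma, it suffices to show that the results of two moves on the same form have a common simplification. The condition on orbits in (b) always holds here, since otherwise the orbits of $P$ and $N$ would fill $\Si$. Moves involving disjoint sets of necks commute. If two different moves share a neck $N$, there are the following cases.

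\emph{Erasing $N$ and merging $N\cup P\cup N'$.} The results differ only in whether the periodic collar $N\cup P$ belongs to the neck or to the adjacent piece. They are isotopic.

\emph{Erasing $N$ and capping $D\cup N$.} The resulting maps agree. If there is a centre in $D$, the two labels agree because $D$ is coherent.

\emph{Two mergings.} After either one the other still applies, and the final neck is the same.

\emph{Merging $N\cup P\cup N'$ and capping $D\cup N$.} After merging, $D$ is still coherent. After capping, $D\cup N\cup P$ is a coherent disc, because $N$ and $N'$ have the same direction. One more capping gives the same form in both cases.

Finally, two cappings share a neck only in an exceptional form.
\end{proof}

\section{Filtrations}\label{sec:filt}

\begin{definition}
A trapping region $A$ is \emph{neat} if $A\setminus\Int f(A)$ is a union of annuli, each joining a circle of $\partial A$ to a circle of $f(\partial A)$. A filtration is neat if all its members are.
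\end{definition}

Neatness persists under small perturbations of $f$. The next lemma is classical in substance, compare \cite{Pix,BS}.

\begin{lemma}\label{lem:neat}
Let $R(f)$ be finite. Every filtration can be replaced by a neat one with the same sets $S_i=A_i\cap R(f)$. Two neat filtrations with the same sets $S_i$ are ambient isotopic relative to $R(f)$.
\end{lemma}

\begin{proof}
Let $A$ be a trapping region and $S=A\cap R(f)$. The sets
\begin{align*}
\Lambda(S)&=\bigcap\nolimits_k f^k(A)=\{x:\alpha(x)\subset S\},\\
W(S)&=\bigcup\nolimits_k f^k(A)\setminus\Lambda(S)=\{x:\omega(x)\subset S,\ \alpha(x)\not\subset S\}
\end{align*}
depend only on $S$. The action of $f$ on $W=W(S)$ is free, proper and cocompact. No component of $W$ is compact. Hence each component of the closed surface $W/f$ has a connected infinite cyclic cover which embeds in $\Si$. Such a cover of a surface of negative Euler characteristic has infinitely many handles or cross-caps. Thus $W/f$ consists of tori and Klein bottles, and $W$ is a finite union of open annuli.

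Choose a fibration $W/f\to\RR/\ZZ$ which induces the covering, and lift it to $s:W\to\RR$ with $s\circ f=s-1$. For each $c$ the region
\begin{equation}\label{eq:region}
\Lambda(S)\cup\{s\le c\}
\end{equation}
is neat, and these regions exhaust $\Lambda(S)\cup W(S)$. Taking $c$ large for $S_1,S_2,\dots$ in turn gives a neat filtration.

The boundary of a neat region consists of one core circle in each annulus of $W$. Given two neat filtrations $A_i,A_i'$, construct a third one with $A_i\cup A_i'\subset\Int A_i''$. Each $A_i''\setminus\Int A_i$ is a union of annuli in $W(S_i)$. We can therefore expand $A_i$ to $A_i''$, in decreasing order of $i$, and likewise for $A_i'$.
\end{proof}

\begin{block}\label{bl:phi}
Given a neat filtration, push $f(\partial A_i)$ across the collar $A_i\setminus\Int f(A_i)$ onto $\partial A_i$, in decreasing order of $i$. This isotopes $f$, relative to $R(f)$, to a map $\phi$ which preserves every $A_i$. The construction can be done continuously for nearby $f$.

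We recall two facts about surfaces, see \cite{FM,Zie}.
\begin{enumerate}
\item Let $Z$ be finite, and consider disjoint co-oriented curves in $\Si\setminus Z$, none bounding a disc or M\"obius band there. If two diffeomorphisms permute these curves in the same way, preserving co-orientations, and are isotopic relative to $Z$, then they are isotopic through maps which preserve the curves.
\item On a compact surface with $\chi<0$, isotopic periodic maps are conjugate by a diffeomorphism isotopic to the identity.
\end{enumerate}
\end{block}

\begin{definition}\label{def:admissible}
A neat filtration is \emph{admissible} if every component $C$ of every block $B_i$ is of one of the following types:
\begin{enumerate}[label=(\Roman*)]
\item a disc;
\item an annulus joining $\partial A_{i-1}$ to $\partial A_i$;
\item a surface with $\chi(C)<0$ on which the return map of $\phi$ is isotopic to a periodic map with all isotropies at most two.
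\end{enumerate}
Such a filtration defines a directed form. Its pieces are the components of types (I) and (III), slightly shrunk. Its necks are the remaining annuli, pointing towards smaller $i$. We make $\phi$ periodic on the pieces, without centres.
\end{definition}

By \ref{bl:phi}(2), the choices on pieces of type (III) do not affect the isotopy class of this form. The choices on a disc disappear when it is capped. So the equivalence class depends only on the filtration and on $\phi$ up to isotopy preserving the filtration.

\begin{lemma}\label{lem:block}
Let $f\in\M$ and let $B$ be a block of a neat filtration. Suppose that no non-periodic orbit has both limit sets in $B$. Then each component of $B$ is a disc containing just one node, an annulus of type \textup{(II)} without periodic points, or a surface of type \textup{(III)} whose periodic points are saddles. In the last case the periodic map can be chosen to permute the saddles as $f$ does, with trivial isotropy at those with two positive eigenvalues.
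\end{lemma}

\begin{proof}
Write $B=A'\setminus\Int A$, $S=A\cap R(f)$ and $Z=B\cap R(f)$. By Lemma \ref{lem:neat} and \ref{bl:phi}(1), it suffices to prove the statement for one choice of neat regions with periodic sets $S$ and $S\cup Z$.

The unstable separatrices of the saddles in $Z$ lie in $W(S)$. They project to disjoint simple closed curves in $W(S)/f$, each of non-zero degree over $\RR/\ZZ$. On a torus or Klein bottle the fibration can be chosen transverse to such a family. Take $A$ as in \eqref{eq:region}, for this fibration and large $c$. Then each unstable manifold of a saddle in $Z$ meets $\Si\setminus\Int A$ in one short arc.

Let $K$ be the union of $A$, these arcs, and a disc around each node of $Z$. For the sinks we take small trapping discs. For a source $p$, the annulus $W^u(p)\setminus\{p\}$ is a component of $W(S)$, and we take the disc bounded by the corresponding circle of $\partial A$. Thicken the arcs to thin rectangles and round the corners. Since $f$ contracts transversely to the arcs in adapted coordinates, this gives a trapping region $A'$ with spine $K$.

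Choose a vector field on $W(S)$ which is tangent to the separatrices and increases $s$ at unit speed. Its flow, cut off outside a compact set, carries $f(A)$ to $A$ and, after expanding the sink discs, $f(K)$ to $K$. So $f(A')\subset A'$ is a homotopy equivalence, and $A'$ is neat. Shrink $A$ slightly so that it lies in $\Int A'$.

The components of the block are now the discs, collars of circles of $\partial A$, and thickenings of those components of the graph
\[
G=\partial A\cup(\text{unstable arcs})
\]
which contain an arc. A thickening with $m$ arcs has Euler characteristic $-m$. We have isotoped $f$, relative to $R(f)$, to preserve $G$. The induced automorphism of the ribbon graph has finite order, and extends to a periodic map of the thickening. All vertices of $G$ are trivalent with one distinguished edge, so all isotropies are at most two. At a saddle with positive eigenvalues the return map preserves the orientation and the sides of the arc, so the isotropy is trivial.
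\end{proof}

In particular, a neat filtration with at most one periodic orbit in each block is admissible. Blocks without periodic points only lengthen necks.

\begin{prop}\label{prop:welldef}
Let $f\in\M$. All neat filtrations with one periodic orbit in each block define equivalent directed forms. We denote their class by $[f]$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:neat} and \ref{bl:phi}(1), the class depends only on the order in which the orbits appear. This order is a linear extension of the partial order generated by heteroclinic connections. The construction in Lemma \ref{lem:block} shows that every linear extension occurs. Any two are related by exchanges of consecutive incomparable orbits. So consider two such orbits, and delete the trapping region between them. By Lemma \ref{lem:block} the coarser filtration is admissible. It suffices to show that it defines the same class as the finer one.

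Components of types (I) and (II) of the coarse block are subdivided only by curves parallel to the boundary. Let $C$ be a component of type (III). It contains no nodes, so the finer form divides it into pieces of negative Euler characteristic. The necks between these pieces are essential, non-peripheral and pairwise non-isotopic in $C$. Up to twisting along $\partial C$, some power of $\phi$ is trivial on $C$, and is also a product of Dehn twists along these necks. Hence all the exponents vanish. Erasing the necks gives the coarser form, by \ref{bl:phi}(2).
\end{proof}

\begin{prop}\label{prop:invariance}
If $f\sim f'$, then $[f]=[f']$.
\end{prop}

\begin{proof}
Let $f_t$ be an elementary arc and fix $t_0$. Choose a neat filtration for $f_{t_0}$ with one periodic orbit in each block. For $t$ near $t_0$ it is a neat filtration for $f_t$, and the class of the map $\phi$ in \ref{bl:phi} does not depend on $t$. If $f_{t_0}\in\M$, each block still contains one periodic orbit, so $[f_t]$ is constant near $t_0$.

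Otherwise let $B$ be the block containing the non-hyperbolic orbit. On the simple side $B$ contains at most one periodic orbit. So the filtration is admissible, and its form $\F$ represents $[f_t]$ on that side.

On the other side, subdivide $B$ to separate the saddle orbit from the node orbit, and let $\F'$ be the resulting form. Every node in $B$ lies in the same component of $B$ as a saddle. Its disc is therefore joined by a neck to a piece containing saddles. Cap these discs.

Let $m$ be the period of a general point in a piece containing these saddles. The isotropy at a capped node is $m$ divided by the period of the node. By Lemma \ref{lem:block}, $m$ is at most twice the period of the saddle, and equals that period if the eigenvalues are positive. In all three cases of \ref{bl:local} we get $m\le 2k$. Thus the isotropy is at most two, and no centre is created.

Each component of $B$ with periodic points is now, up to collars, a single piece without centres. We know from the simple side that it is of type (I), (II) or (III). Pieces of type (II) are coherent annuli, and we merge them. The result is a form defined by the original filtration. Hence $\F'$ is equivalent to $\F$.
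\end{proof}

\section{Model diffeomorphisms}\label{sec:models}

\begin{definition}
Let $\F$ be a directed form with a height $y$. A function $h:\Si\to\RR$ is \emph{adapted} if
\begin{enumerate}
\item $h\circ\phi=h$;
\item on each neck, $h$ is a function of $y$ with positive derivative;
\item $h$ has a non-degenerate local minimum at each attracting centre and a non-degenerate local maximum at each repelling centre.
\end{enumerate}
Let $g_T$ be the flow of $-\nabla h$ for some Riemannian metric. If $h$ is an adapted Morse function and $T>0$, we call $g_T\circ\phi$ a \emph{model} of $\F$.
\end{definition}

Adapted functions exist: prescribe $h$ near the necks and centres, extend it, and average over the pieces. They form a convex set, and a generic one is Morse. Every model lies in $\M$ by Remark \ref{rem:lyap}.

\begin{lemma}\label{lem:modelclass}
If $f$ is a model of $\F$, then $[f]$ is the class of $\F$.
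\end{lemma}

\begin{proof}
By Proposition \ref{prop:invariance} we may perturb $h$ so that distinct critical orbits have distinct values. Regular sublevel sets then form a neat filtration with one periodic orbit in each block, and we can take the given $\phi$ in \ref{bl:phi}.

The necks of $\F$ are unions of regular level circles. So each component of a level set which contains a critical point lies inside a piece. Take small invariant neighbourhoods of these components, bounded by level circles. Insert thin untwisted necks along their boundaries, pointing in the direction of decreasing $h$. This is an inverse erasing. The pieces without critical points are coherent annuli. Merging them gives the form of the filtration, except that discs may carry centres. Such discs are coherent by (3), so this difference disappears on capping.
\end{proof}

\begin{prop}\label{prop:models}
Models of equivalent directed forms are joined by an elementary arc.
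\end{prop}

\begin{proof}
First fix $\F$ and $y$. By Remark \ref{rem:lyap}, we can change $T$ and the metric within $\M$. So take $T=1$ and a metric which is $\phi$-invariant on the pieces. Join two adapted Morse functions by a generic path $h_t$ of adapted functions. By \ref{bl:conley}(4), the corresponding maps $f_t$ have chain recurrent set $\Crit h_t$.

There are no critical points in the necks, and centres stay non-degenerate. Elsewhere the local symmetry is trivial, a reflection or a half-turn. Jet transversality for invariant functions shows that degenerate critical points occur at finitely many parameters $t_0$, one orbit at a time. Up to a constant, they have one of the equivariant local forms
\[
\pm v^2+w^3\pm(t-t_0)w,\qquad \pm v^2\pm w^4\pm(t-t_0)w^2.
\]
The local symmetry fixes $w$ in the first case and changes its sign in the second. Near an orbit of period $k$ the flow commutes with $\phi$, and the return map is $g_k\circ\phi^k$. So the first case is a generic saddle-node and the second is a generic flip. The arc $f_t$ is elementary.

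Next consider isotopic forms. After conjugating by an isotopy, they have the same pieces, periodic maps and heights. Level preserving maps of an annulus which are isotopic relative to the boundary are isotopic through level preserving maps. One adapted function thus serves along the whole isotopy, and the models stay in $\M$.

It remains to consider the moves. For erasing and merging, we may take the same $\phi$ before and after the move. A function adapted to the form before erasing is adapted after it. A function adapted to the form after merging is adapted before it.

For capping, choose polar coordinates on the orbit of $D\cup N$ in which $\phi(r,\theta)=(r,\pm\theta+u(r))$. Take $h=\pm r^2$ there, with the sign given by the direction of $N$. Since $D$ is coherent, this extends to a Morse function adapted to both forms. Deform $u$ linearly to its boundary value. The function $h$ stays invariant, so the resulting arc lies in $\M$ by Remark \ref{rem:lyap}.
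\end{proof}

\section{Classification theorem}\label{sec:main}

\begin{thm}\label{thm:main}
The map $f\mapsto[f]$ induces a bijection from Morse--Smale diffeomorphisms of $\Si$, up to elementary arcs, to equivalence classes of directed forms on $\Si$.
\end{thm}

What is left to prove is that every Morse--Smale diffeomorphism can be deformed to a model. We do this in Lemmas \ref{lem:fitted} and \ref{lem:tomodel}. The first is a parametric version of the fitting construction of Smale and of Shub and Sullivan \cite{SS}.

\begin{notation}
Let $h$ be a Morse function. Choose a metric for which the flow $g_T$ of $-\nabla h$ is a homothety near each extremum and is $(v,w)\mapsto(e^Tv,e^{-T}w)$ near each saddle, in Morse coordinates. Choose regular sublevel sets $A_i$ such that the blocks $B_i$ contain alternately one critical value and none. Let $U_i$ and $V_i$ be the unions of the descending and of the ascending discs of the critical points in $B_i$, cut off at $\partial B_i$. A diffeomorphism $\psi$ is \emph{fitted} if, for every $i$:
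\begin{enumerate}
\item $\psi(A_i)\subset A_i$, and $\psi$ permutes the critical points in $B_i$, preserving their indices;
\item $\psi(U_i)$ meets $V_i$ only at these critical points, and does so transversely.
\end{enumerate}
\end{notation}

\begin{lemma}\label{lem:fitted}
Given a compact arc of fitted diffeomorphisms $\psi_t$, there is a $T$ as large as we wish such that $g_T\circ\psi_t\in\M$ for all $t$.
\end{lemma}

\begin{proof}
All estimates below are uniform in $t$, which we omit. Put $f=g_T\circ\psi$. The $A_i$ form a filtration for $f$, so we only need to consider points $x$ whose whole orbit stays in a block $B_i$. Such a point lies in $g_T(A_i)\cap B_i$, and $\psi(x)$ lies in $A_i\cap g_{-T}(B_i)$. As $T\to\infty$ these sets shrink to $U_i$ and $V_i$. By (2), for large $T$ the orbit stays in any prescribed neighbourhood of $\Crit h$.

Near minima $f$ is a contraction, and near maxima it is an expansion. Near a saddle write $\psi=(\psi_1,\psi_2)$ in the coordinates $(v,w)$. Transversality says that $\partial_v\psi_1(0)\ne0$. So there are $\varepsilon,c,C>0$ such that, near the origin,
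\[
|\psi_1|\ge c|v|\ \text{ if } |w|\le\varepsilon|v|,\qquad |\psi_2|\le C(|v|+|w|).
\]
For large $T$, the map $f$ preserves the cone $|w|\le\varepsilon|v|$ and at least doubles $|v|$ there. Outside the cone it at least halves $|w|$. An orbit which stays in the charts cannot meet the cone away from the origin, or it would escape in forward time. It cannot stay outside the cone, or it would escape in backward time. So it is a critical orbit.

The same cone estimate shows that the derivative of the return map has an eigenvalue which tends to infinity in modulus with $T$. Its determinant does not depend on $T$. Hence the orbit is hyperbolic.
\end{proof}

\begin{lemma}\label{lem:tomodel}
Every Morse--Smale diffeomorphism $f$ is joined within $\M$ to a model of a directed form.
\end{lemma}

\begin{proof}
By a theorem of Pixton \cite{Pix}, a Morse--Smale diffeomorphism of a closed surface has an \emph{energy function}. This is a Morse function $h$ with $\Crit h=R(f)$ and $h\circ f<h$ outside $R(f)$. We use the notation above for this $h$.

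By Remark \ref{rem:lyap}, $g_T\circ f\in\M$ for all $T\ge0$. The map $\psi=g_1\circ f$ is fitted. Indeed, $h$ has a strict non-degenerate maximum on each disc of $\psi(U_i)$ at its critical point, and a strict non-degenerate minimum with the same value on each disc of $V_i$.

We shall isotope $\psi$, through fitted maps, to the map $\phi$ of a directed form to which $h$ is adapted. Lemma \ref{lem:fitted} then joins $g_{T+1}\circ f$ to the model $g_T\circ\phi$ within $\M$.

\emph{Step 1. We arrange that $\psi(A_i)=A_i$.} Every component of $A_i$ contains a minimum of $h$, and every component of its complement contains a maximum. Since $\psi$ permutes these, each component of $A_i\setminus\Int\psi(A_i)$ meets both $\partial A_i$ and $\psi(\partial A_i)$. The total Euler characteristic is zero, so these components are collars. Push across them as in \ref{bl:phi}, in decreasing order of $i$. The $i$-th push can be chosen to fix $\psi(U_j)$ for $j\le i$. Its support lies below the next critical level, and so misses $V_j$ for $j>i$. Thus the map stays fitted.

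\emph{Step 2. We arrange that $\psi(U_i)=U_i$.} This is automatic for extrema. Let $C$ be a component of $B_i$ containing saddles. Cutting $C$ along $V_i$ gives annuli, one for each lower boundary circle. The halves of the arcs of $U_i$ form a system of disjoint spanning arcs in these annuli. By (2), so do the halves of the arcs of $\psi(U_i)$, and the two systems have the same upper endpoints. They are therefore isotopic by an isotopy which fixes $V_i$, keeps the crossings transverse and slides along the lower boundary. Extend it into the adjacent block, which has no critical points. Again the map stays fitted.

\emph{Step 3. We make $\psi$ periodic around the saddles.} Condition (2) is now preserved by any isotopy through maps which preserve the blocks, the critical points and the $U_i$. Consider an orbit of components $C$ as in Step 2. Its lower boundary and its descending arcs form a ribbon graph $G$, which is a spine and is preserved by $\psi$.

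These components are assembled from standard saddle neighbourhoods and rectangles of flow lines, in a pattern determined by $G$. So the automorphism of $G$ induced by $\psi$ is also induced by a periodic map which permutes these standard parts and preserves $h$ and $U_i$. This map and $\psi$ act in the same way on the oriented edges of $G$. Hence they can be made to agree near $G$, and then on the remaining collar of the upper boundary, by an isotopy of the permitted kind. We extend it into the adjacent blocks.

\emph{Step 4.} On the discs around the extrema, isotope $\psi$ to a periodic map preserving $h$. The rest of $\Si$ consists of annuli foliated by regular level circles. On them, isotope $\psi$ relative to the boundary to a level preserving map, keeping the circles of $\partial A_i$ invariant. These annuli, pointing in the direction of decreasing $h$, are the necks of the required form. Any centres are extrema and are labelled accordingly.
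\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The map is well defined by Propositions \ref{prop:welldef} and \ref{prop:invariance}. Given $\F$, a Morse--Smale diffeomorphism close to a model of $\F$ has the class of $\F$, by Lemma \ref{lem:modelclass}. This proves surjectivity.

Suppose that $[f]=[f']$. By Lemma \ref{lem:tomodel}, $f$ and $f'$ are joined within $\M$ to models of forms $\F$ and $\F'$. These forms are equivalent, by Proposition \ref{prop:invariance} and Lemma \ref{lem:modelclass}. Proposition \ref{prop:models} gives $f\sim f'$.
\end{proof}

\begin{cor}\label{cor:countable}
Let $\Si$ be oriented of genus at least two, and let $f,f'$ be isotopic orientation preserving Morse--Smale diffeomorphisms. They are joined by a smooth arc which is Morse--Smale for all but countably many parameters, and has finite chain recurrent set for all but at most two.
\end{cor}

\begin{proof}
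Join $f$ to a model of a form $\F$ with map $\phi$. We define $\F^*$ by keeping $\phi$ and the necks and changing the other data. All centres become attracting. Null-homotopic necks point into the discs they bound.

The essential necks fall into parallel families. If an iterate of $\phi$ reverses a family, then that family has a middle piece, since no neck is reversed. We direct its necks towards that piece. In any other family we give all necks the same direction, invariantly under $\phi$. For families with non-zero total twist, we make this choice in advance, depending only on the isotopy class of $f$.

In $\F^*$ all null-homotopic necks can be removed by capping, innermost first. All centres remain attracting. We then merge parallel necks and erase the untwisted ones. What is left is a standard form of the pseudo-periodic class of $f$, where a reversed annulus consists of two necks and the periodic piece between them. By \cite{MM}, standard forms in one isotopy class are conjugate by a map isotopic to the identity. So the class of $\F^*$ is the same for $f$ and for $f'$.

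As $T\to0$, the models of $\F$ and of $\F^*$ both tend to $\phi$. This joins them by an arc which leaves $\M$ only at $\phi$. Do the same for $f'$, and join the two resulting models by Proposition \ref{prop:models}. Finally, perturb the arc as in Remark \ref{rem:countable}, with a perturbation that is flat at the two degenerate parameters.
\end{proof}

\begin{example}
Let $\Si$ be oriented of genus at least two and let $\gamma$ be an essential simple closed curve. Take a word in letters $a,b$, written as a product of powers. For each factor place a neck parallel to $\gamma$, in order from left to right. It points to the right for a power of $a$ and to the left for a power of $b$. Let $\phi$ be the corresponding power of a Dehn twist on each neck, and the identity elsewhere. All periodic points of the models are fixed points.

For these forms, erasing deletes a factor $a^0$ or $b^0$, and merging replaces $a^ka^l$ by $a^{k+l}$ or $b^kb^l$ by $b^{k+l}$. The form is therefore reduced exactly when the word is. An isotopy of forms preserves the order, directions and exponents of the necks. By Theorem \ref{thm:main} and Proposition \ref{prop:normal}, two words give diffeomorphisms joined by an elementary arc if and only if they are equal in the free group on $a$ and $b$.

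The isotopy class records only the total exponent. For instance, $aba^{-1}b^{-1}$ gives a Morse--Smale diffeomorphism isotopic to the identity, whose twists cancel in each direction separately. No elementary arc joins it to the time-one map of a Morse--Smale gradient flow, which corresponds to the empty word.
\end{example}

\end{document}
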